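\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\AC}{\mathcal{AC}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\title{Relative knot concordance and Gauss's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krushkal and Stees proved that for every knot $R$, the algebraic relative concordance group $\AC_R$ surjects onto $\Z^\infty$. We give a short proof directly from the definition, using linear algebra and Gauss's lemma. The surjection is explicit: Milnor's $k$-th signature descends to $\AC_R$ whenever $k$ does not divide the leading coefficient of the Alexander polynomial of $R$.
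\end{abstract}

\maketitle

\section{Introduction}

The relative-slice problem of Freedman and Lin \cite{FL} asks whether a link becomes slice once certain $0$-framed $2$-handles are added to the $4$-ball. Krushkal and Stees \cite{KS} turned a version of this question into a concordance theory, in which the handles are attached along split copies of a fixed knot $R$ and its mirror image. The algebraic side of their theory is a quotient $\AC_R$ of Levine's algebraic concordance group $\AC$ \cite{Levine}. The purpose of this note is to give a simpler proof of their main theorem \cite[Theorem 5.1]{KS}.

\begin{mainthm}[Krushkal--Stees]
For every knot $R\subset S^3$ there is a surjective homomorphism $\AC_R\twoheadrightarrow\Z^\infty$.
\end{mainthm}

\noindent The proof gives a sharper statement. For each integer $k\geq 1$, define $\theta_k\in(0,\pi)$ by $\cos\theta_k=\frac{2k-1}{2k}$. Milnor \cite{Milnor} used the signatures $\sigma_{\theta_k}$ to show that the classical concordance group has infinite rank. We show that if $a$ is the leading coefficient of the Alexander polynomial $\Delta_R$, then
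\begin{equation}\label{eq:main}
\bigoplus_{k\nmid a}\sigma_{\theta_k}:\AC_R\longrightarrow\bigoplus_{k\nmid a}\Z \tag{$\ast$}
\end{equation}
is well defined and surjective. Thus all but finitely many members of Milnor's family, which does not depend on $R$, survive in $\AC_R$. In \cite{KS} this is shown for the subfamily with $k$ prime.

In Section~\ref{sec:Seifert}, we recall the definition of $\AC_R$. Its relations come from parallel copies of a Seifert surface for $R$. In Section~\ref{sec:parallel}, a telescoping argument shows that each nonzero root of the Alexander polynomial of such a relation has a power which is a root of $\Delta_R$. In Section~\ref{sec:signatures}, we observe that by Gauss's lemma a power of $e^{i\theta_k}$ can be a root of $\Delta_R$ only if $k\mid a$, and the theorem follows.

The plan of finding angles $\theta_k$ for which no power of $e^{i\theta_k}$ is a root of $\Delta_R$ is due to Krushkal and Stees. They carry it out by identifying $\AC_R$ with the quotient of $\AC$ by the $(n,1)$-cables of $R$ and $-R$, applying Seifert's satellite formula, and studying denominators of values of Chebyshev polynomials, one root of $\Delta_R$ at a time. Here the telescoping argument replaces the first two steps, and one comparison of leading coefficients replaces the third. The facts we need about signatures, including Milnor's examples, are classical and are proved below in a few lines.

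Coprimality of Alexander polynomials under all substitutions $t\mapsto t^m$ has been studied before, under the name \emph{strong coprimality}, by Cochran, Harvey, and Leidy \cite{CHL} and by Bullock and Davis \cite{BD}. Our use of Gauss's lemma is an easy one-sided statement of this kind.

\section{Seifert forms and algebraic relative concordance}\label{sec:Seifert}

A \emph{knot Seifert matrix} is a square integer matrix $A$ of even size with $\det(A-A^T)=\pm1$. Its \emph{Alexander polynomial} is
\[\Delta_A(t)=\det(A-tA^T)\in\Z[t].\]
We have $\Delta_A(1)=\pm1$, $\Delta_{-A}=\Delta_A$, and $\Delta_{A\oplus B}=\Delta_A\Delta_B$. The matrix $A$ is \emph{metabolic} if the form $x^TAy$ vanishes on a summand of half rank.

Fix a knot $R\subset S^3$ and a Seifert surface $F$ for $R$. Let $V$ be a matrix for the Seifert form $\lk(x,y^+)$ on $H_1(F)$, and write $\Delta_R=\Delta_V$. The mirror image of $F$, suitably oriented, has Seifert matrix $-V$.

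A \emph{stack} is a finite family of parallel copies of $F$, or a finite family of parallel copies of its mirror image, in which each copy may carry either orientation. An \emph{$R$-matrix} is a Seifert matrix of a split union of finitely many stacks, that is, a block sum of Seifert matrices of stacks. These represent the forms denoted $B_R(r,n)$ in \cite{KS}.

\begin{defn}[{\cite[Definitions 3.4, 3.6, and 3.8]{KS}}]\label{def:ACR}
For knot Seifert matrices $A$ and $B$, write $A\sim B$ if $A\oplus -B\oplus W$ is metabolic for some $R$-matrix $W$. The group $\AC_R$ consists of the resulting equivalence classes, under block sum.
\end{defn}

It is shown in \cite{KS} that $\sim$ is an equivalence relation which does not depend on $F$. Our proof uses neither fact: for any choice of $F$, we construct an additive function which takes equal values on $A$ and $B$ whenever $A\sim B$.

\section{Alexander polynomials and parallel copies}\label{sec:parallel}

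In this section, we locate the roots of the Alexander polynomial of an $R$-matrix. The following is a weak form of Seifert's satellite formula \cite{Seifert}. For the block matrix used below, and for exact formulas for its Alexander polynomial and signatures, see Cha and Ko \cite[Section 2]{CK}. Since we only need to know where the roots can lie, it is enough to follow one null vector.

\begin{prop}\label{prop:roots}
Every $R$-matrix $W$ is a knot Seifert matrix. If $z\in\C\smallsetminus\{0\}$ is a root of $\Delta_W$, then $\Delta_R(z^m)=0$ for some $m\in\Z$.
\end{prop}

\begin{proof}
Both claims pass to block sums, so we may assume that $W$ comes from a single stack. We treat a stack of copies of $F$; for the mirror image, replace $V$ by $-V$.

Number the copies $1,\dots,\ell$ in the positive normal direction of $F$. Put $\varepsilon_j=1$ if the $j$-th copy is oriented as $F$ is, and $\varepsilon_j=-1$ otherwise. A class $x$ on one copy and a class $y$ on another have linking number $x^TVy$ if $y$ lies above $x$, and $x^TV^Ty$ if $y$ lies below $x$. The positive push-off from the $j$-th copy moves up if $\varepsilon_j=1$ and down if $\varepsilon_j=-1$. Using the same basis on each copy, we therefore have
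\[
W=\begin{pmatrix}
V_1&V&\cdots&V\\
V^T&V_2&\cdots&V\\
\vdots&\vdots&\ddots&\vdots\\
V^T&V^T&\cdots&V_\ell
\end{pmatrix},
\qquad
V_j=\begin{cases}V&\text{if }\varepsilon_j=1,\\ V^T&\text{if }\varepsilon_j=-1.\end{cases}
\]
The matrices $W$ and $W^T$ have the same off-diagonal blocks. Thus $W-W^T$ is the block sum of the matrices $\varepsilon_j(V-V^T)$, which proves the first claim.

Now suppose $Wx=zW^Tx$ for a nonzero complex vector $x=(x_1,\dots,x_\ell)$, and set
\[u_j=V^T(x_1+\dots+x_j)+V(x_{j+1}+\dots+x_\ell),\qquad 0\leq j\leq\ell.\]
The $j$-th blocks of $Wx$ and $W^Tx$ are $u_{j-1}$ and $u_j$, in this order if $\varepsilon_j=1$ and in the opposite order if $\varepsilon_j=-1$. In both cases,
\[u_{j-1}=z^{\varepsilon_j}u_j.\]
Hence $u_0=z^mu_\ell$, where $m=\varepsilon_1+\dots+\varepsilon_\ell$. With $y=x_1+\dots+x_\ell$, this reads
\[Vy=z^mV^Ty.\]
If $y$ were zero, then $u_\ell=V^Ty$ would vanish, and with it every $u_j$. Since $u_{j-1}-u_j=(V-V^T)x_j$ and $V-V^T$ is invertible, this would force $x=0$. So $y\neq0$, and $\Delta_R(z^m)=0$.
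\end{proof}

\section{Signatures}\label{sec:signatures}

In this section, we recall the signature jumps of a Seifert matrix and use them to prove the main theorem.

\begin{thm}[Krushkal--Stees]\label{thm:main}
For every knot $R\subset S^3$ there is a surjective homomorphism $\AC_R\twoheadrightarrow\Z^\infty$.
\end{thm}

\subsection{Signature jumps}

Let $A$ be a knot Seifert matrix. Following Levine \cite{Levine} and Tristram \cite{Tristram}, consider for $0<\varphi<\pi$ the Hermitian matrix
\[H_A(\varphi)=(1-e^{-i\varphi})A+(1-e^{i\varphi})A^T=(1-e^{-i\varphi})(A-e^{i\varphi}A^T).\]
It is nonsingular except at the finitely many $\varphi$ with $\Delta_A(e^{i\varphi})=0$. Away from these points its signature is even, and is locally constant by continuity of eigenvalues. For $0<\theta<\pi$ we may therefore define
\[\sigma_\theta(A)=\tfrac12\lim_{\eta\to0^+}\big(\sign H_A(\theta+\eta)-\sign H_A(\theta-\eta)\big)\in\Z.\]
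By a theorem of Matumoto \cite{Matumoto}, this is half of Milnor's signature at $\theta$, up to sign convention. That identification serves only to match our invariants with those of \cite{KS}. The proof uses just the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{it:add} $\sigma_\theta(A\oplus B)=\sigma_\theta(A)+\sigma_\theta(B)$ and $\sigma_\theta(-A)=-\sigma_\theta(A)$.
\item\label{it:root} $\sigma_\theta(A)=0$ if $\Delta_A(e^{i\theta})\neq0$.
\item\label{it:met} $\sigma_\theta(A)=0$ if $A$ is metabolic.
\end{enumerate}
The first two are immediate from the definition. The third holds because a nonsingular Hermitian form which vanishes on a subspace of half dimension has signature zero.

Milnor's examples \cite{Milnor} can be taken to be the twist knot matrices $A_k$, $k\geq1$, below. With $c=|1-e^{i\varphi}|^2=2-2\cos\varphi$, we have
\[
A_k=\begin{pmatrix}1&1\\0&k\end{pmatrix},\qquad
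H_{A_k}(\varphi)=\begin{pmatrix}c&1-e^{-i\varphi}\\1-e^{i\varphi}&kc\end{pmatrix},\qquad
\det H_{A_k}(\varphi)=c(kc-1).
\]
The quantity $c$ is positive, increases with $\varphi$, and equals $1/k$ at $\varphi=\theta_k$. So $H_{A_k}(\varphi)$ has signature $0$ for $\varphi<\theta_k$ and signature $2$ for $\varphi>\theta_k$. This gives
\begin{enumerate}[label=(\roman*),start=4]
\item\label{it:dual} $\sigma_{\theta_k}(A_k)=1$, and $\sigma_{\theta_j}(A_k)=0$ for $j\neq k$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $a\neq0$ be the leading coefficient of $\Delta_R$, and let $k$ be a positive integer which does not divide $a$. The number $\omega=e^{i\theta_k}$ is a root of
\[f_k(t)=kt^2-(2k-1)t+k.\]
This polynomial is irreducible over $\Q$ because $\omega$ is not real, and it is primitive because $\gcd(k,2k-1)=1$.

We claim that $\Delta_R(\omega^m)\neq0$ for all $m\in\Z$. Suppose $\Delta_R(\omega^m)=0$. Then $m\neq0$ since $\Delta_R(1)=\pm1$, and after complex conjugation we may assume $m>0$. Now $f_k(t)$ divides $\Delta_R(t^m)$ in $\Q[t]$, and hence in $\Z[t]$ by Gauss's lemma. The leading coefficients of these polynomials are $k$ and $a$, so $k\mid a$, a contradiction.

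By the claim and Proposition~\ref{prop:roots}, every $R$-matrix $W$ has $\Delta_W(\omega)\neq0$, so $\sigma_{\theta_k}(W)=0$ by \ref{it:root}. If $A\oplus-B\oplus W$ is metabolic, then \ref{it:add} and \ref{it:met} give $\sigma_{\theta_k}(A)=\sigma_{\theta_k}(B)$. Thus $\sigma_{\theta_k}$ is a homomorphism $\AC_R\to\Z$ for each $k\nmid a$.

By \ref{it:root}, only finitely many of these homomorphisms are nonzero on a given class, so together they define the homomorphism \eqref{eq:main} to the direct sum. By \ref{it:dual}, it sends the classes of the matrices $A_k$ with $k\nmid a$ to the standard basis, so it is surjective. As $a$ has only finitely many divisors, its target is $\Z^\infty$.
\end{proof}

\end{document}
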